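\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\L}{\mathcal{L}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cz}{\mathcal{C}_0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

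\title{The Airy sheet does not determine the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Airy sheet records the distances in the directed landscape from time $0$ to time $1$. Dauvergne and Vir\'ag proved that the landscape between these times can be recovered if one also records the optimal lengths of $k$ disjoint paths for every $k$. We show that single paths are not enough. Given the Airy sheet, any other fixed distance in the landscape almost surely has a conditional density. We also show that no line of the Airy line ensemble below the first is a function of the sheet, and that the stationary horizon does not determine the landscape on a half-plane. The proof uses the disjointness gap to find the part of an Airy line that geodesics depend on, and then changes the increments of that line on the remaining part.
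\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many models of interface growth in one dimension, and of random distance in two, are believed to share a single scaling limit. These models make up the Kardar--Parisi--Zhang (KPZ) universality class \cite{KPZ86}. Starting with \cite{BDJ99}, exact formulas were used to identify larger and larger marginals of the limit, among them the Airy process \cite{PS02}. The whole limit, the directed landscape, was constructed by Dauvergne, Ortmann, and Vir\'ag \cite{DOV22}.

The directed landscape is a random continuous function $\L$ on $\R^4_\uparrow=\{(x,s;y,t):s<t\}$. A continuous function $\pi:[s,t]\to\R$ is assigned the length
$$
\|\pi\|_\L=\inf_{s=t_0<\dots<t_n=t}\ \sum_{i=1}^n\L(\pi(t_{i-1}),t_{i-1};\pi(t_i),t_i),
$$
and $\L(x,s;y,t)$ is the largest length of a path from $(x,s)$ to $(y,t)$. Paths attaining it are \textbf{geodesics}. For ordered $k$-tuples $\x,\y$, the \textbf{extended landscape} $\L(\x,s;\y,t)$ is the largest total length of $k$ paths from $(x_i,s)$ to $(y_i,t)$ that are disjoint on $(s,t)$, see \cite{DZ21}.

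The \textbf{Airy sheet} $\S(x,y)=\L(x,0;y,1)$, $x,y\in\R$, lists the distances between the two sides of the strip $\R\times[0,1]$. In the language of growth, it gives the interface at time $1$ for every initial condition at once. The goal of this paper is to answer the following question.

\begin{center}
\emph{Does the Airy sheet determine the directed landscape inside the strip?}
\end{center}

This is the analogue for $\L$ of the boundary rigidity problem in Riemannian geometry, which has a positive answer for simple surfaces \cite{PU05}. Several results suggest a positive answer here too. The landscape can be recovered from the shapes of its geodesics \cite{Dau23}, and even from the shapes of its semi-infinite geodesics \cite{RV24}. The closest result concerns the \textbf{parabolic Airy line ensemble} $\A_1>\A_2>\cdots$, given by
\begin{equation}\label{E:ALE}
\A_1(y)+\dots+\A_k(y)=\L(0^k,0;y^k,1).
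\end{equation}
Dauvergne and Vir\'ag \cite{DV24} proved that $\A$ determines $\L$ on the strip, as conjectured in \cite[Conjecture 1.10]{DZ21}. See also \cite{DS26} for a different bijection between the line ensemble and the multi-path distances. Thus multi-path distances across the strip determine its interior. To our knowledge, it has been open whether paths beyond the first are needed. At positive temperature they add no information, because multi-path partition functions are determinants of single-path ones \cite{OW16}.

Our main theorem shows that the answer is negative. For a closed set $T\subset\R$, let $\F_T$ be the $\sigma$-algebra generated by the null sets and the values $\L(x,s;y,t)$ with $x,y\in\R$ and $s,t\in T$. The Airy sheet corresponds to $T=\{0,1\}$.

\begin{theorem}\label{T:main}
Fix a closed set $T\subset\R$ and a point $(x,s;y,t)\in\R^4_\uparrow$ such that $s\notin T$ or $t\notin T$. Almost surely, the conditional law of $\L(x,s;y,t)$ given $\F_T$ is absolutely continuous with respect to Lebesgue measure.
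\end{theorem}

In particular, a fixed distance is $\F_T$-measurable only if it is one of the distances used to define $\F_T$.

\subsection{Applications}

Recall from \cite{BSS24} that the Busemann function in a fixed direction $\theta$ is
$$
B^\theta(x,s;y,t)=\lim_{r\to\infty}\L(x,s;\theta r,r)-\L(y,t;\theta r,r).
$$
The Busemann process is the extension of these functions from rational to real $\theta$ by one-sided limits. Its restriction to $s=t=0$ is the \textbf{stationary horizon}. By \cite{DV24}, the multi-path version of the stationary horizon determines $\L$ on a half-plane.

\begin{corollary}\label{C:app}\quad
\begin{enumerate}
\item Two directed landscapes can be coupled so that they agree whenever $s,t\notin(0,1)$, and almost surely differ at any fixed point $(x,s;y,t)$ with $s\in(0,1)$ or $t\in(0,1)$.
\item Almost surely, the conditional law of $\A$ given the Airy sheet has no atoms.
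\item Theorem \ref{T:main} remains true if we also condition on the Busemann process at all pairs of times in $T$. In particular, the stationary horizon determines no fixed value of $\L$.
\end{enumerate}
\end{corollary}

\subsection{The lower Airy lines}

Following Dauvergne and Pankratz \cite{DP26}, define the \textbf{gap sheet}
$$
G(x,y)=2\L(x,0;y,1)-\L(x^2,0;y^2,1),
$$
so that $G(0,\cdot)=\A_1-\A_2$. They showed that the zeroes and local minima of $G$ classify the geodesic networks across the strip. The zero set of $G$ can be read off from the Airy sheet, since it is the support of the measure $\partial_x\partial_y\S$, see \cite{BGH22,Dau23,DP26}. Corollary \ref{C:app}.2 leaves open the possibility that all of $G$, or any finite number of Airy lines, can be read off as well. Our second theorem rules this out.

\begin{theorem}\label{T:lines}
For every $k\ge2$ and $y\in\R$, the random variable $\A_k(y)$ is not $\F_{\{0,1\}}$-measurable. In particular, no fixed value of the gap sheet is a function of the Airy sheet.
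\end{theorem}

\subsubsection*{A note on the proofs}

We cut a strip in half and add a function $f$ to the top Airy line of the lower half. The task is to choose $f$ so that no distance across the whole strip changes, and so that the new configuration is still typical.

From \cite{DP26} we take the idea that zeroes and minima of the gap sheet govern geodesics, and we use it quantitatively. A path from $x$ can join the top line at a location $w$ only by paying at least $\min G(u,w)$, where $u$ runs between $0$ and $x$. If it does so and then crosses the cut at $z$, it gains $f(z)-f(w)$. We prove this by combining the minimum formula of \cite{DP26} with the running maximum formula of \cite{Dau23}, see also \cite{GH23}. Resampling a line while holding the last passage data below it fixed is in the spirit of \cite{SV21}.

The main difficulty is that geodesics across the strip have arbitrarily large slopes, so they cross every interval of the cut. However, those with slope of order $\theta$ cross a unit interval at only about $\theta$ places, and each uses the top line for a distance of about $\theta^{-2}$. The product $\theta^{-1}$ is summable over dyadic $\theta$. This leaves an unused set of positive measure, which will carry the derivative of $f$.

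The resulting $f$ depends on the line being shifted, so the Cameron--Martin theorem does not apply directly. We arrange for the shifts by $f$ and $-f$ to be injective and compare them by Cauchy--Schwarz. This device comes from Mermin--Wagner arguments, see Pfister \cite{Pfi81} and, for shifts that depend on the configuration, Richthammer \cite{Ric07}.

\subsubsection*{Future directions}

We expect that Theorem \ref{T:main} remains true if one reveals all distances with at most $k$ paths, for any fixed $k$, but we do not prove this. It would require a version of Proposition \ref{P:cross} for disjoint paths. We also do not know whether the Airy sheet determines the geodesics that cross the strip.

\subsubsection*{Outline of the paper}

Section \ref{S:background} states the known results that we use. Section \ref{S:shift} computes the effect of shifting the top line in terms of the gap sheet. Section \ref{S:steep} constructs shifts that steep geodesics do not detect, and Section \ref{S:ac} shows that they lead to typical configurations. Theorem \ref{T:main}, Corollary \ref{C:app} and Theorem \ref{T:lines} are proven in Sections \ref{S:main}, \ref{S:app} and \ref{S:lines}.

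\subsubsection*{Common notation}

We write $x^k=(x,\dots,x)\in\R^k$ for a repeated endpoint, $\S(\x,\y)=\L(\x,0;\y,1)$, and $\Q^*=\Q\setminus\{0\}$. The term Airy sheet always refers to the single-path values. Lebesgue measure is denoted by $|\cdot|$, and $C$ is a deterministic constant that can change from line to line.

\section{Background}\label{S:background}

\subsection{The directed landscape}

The following facts are from \cite[Sections 9 and 10]{DOV22} and \cite[Proposition 1.23]{DV21}. The multi-path statements are from \cite[Theorems 1.4 and 1.6, Lemma 6.10]{DZ21}.

\begin{lemma}\label{L:basic}\quad
\begin{enumerate}
\item The extended landscape is continuous, and its restrictions to time intervals with disjoint interiors are independent. For fixed $\x,\y$ and $s<r<t$, almost surely
$$
\L(\x,s;\y,t)=\max_{\z}\ \L(\x,s;\z,r)+\L(\z,r;\y,t).
$$
For single paths this holds simultaneously for all endpoints.
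\item The law of $\L$ is invariant under translations of space and time, reflection of space, the time reversal $\L(y,-t;x,-s)$, and the rescalings $q\L(q^{-2}x,q^{-3}s;q^{-2}y,q^{-3}t)$. The law of the process $\S(\x,\y)+\|\x-\y\|_2^2$ is invariant under adding one constant to all the $x_i$ and another to all the $y_i$.
\item (Quadrangle inequality) For $x\le x'$, the function $\S(x',\cdot)-\S(x,\cdot)$ is nondecreasing.
\item For $\alpha<1/2$, the $\alpha$-H\"older constant of $\S(0,\cdot)$ on a compact interval has finite moments of all orders.
\item Almost surely, $|\S(x,y)+(x-y)^2|/\log^2(2+|x|+|y|)$ is bounded on $\R^2$.
\end{enumerate}
\end{lemma}

\subsection{The Airy line ensemble and the gap sheet}

By \cite[Corollary 1.9]{DZ21}, formula \eqref{E:ALE} does define a parabolic Airy line ensemble. The process $\A_1(y)+y^2$ is stationary and ergodic \cite{PS02}. We only need the Brownian Gibbs property for the top line.

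\begin{theorem}[\cite{CH14}, Theorem 3.1 and Lemma 2.6]\label{T:gibbs}
Fix $a<b$, and condition on $(\A_i)_{i\ge2}$ and on $\A_1$ outside $(a,b)$. Then $\A_1|_{[a,b]}$ is a Brownian bridge of variance $2$ conditioned to stay above $\A_2$. It stochastically dominates the unconditioned bridge with the same endpoints.
\end{theorem}

\begin{theorem}\label{T:gap}
Fix $x>0$. Almost surely, for all $w,z\in\R$,
\begin{align}
\S((0,x),w^2)&=\S(0,w)+\S(x,w)-\min_{u\in[0,x]}G(u,w),\label{E:min}\\
\S(x,z)-\S(0,z)&=\sup_{w\le z}\ \big[\S((0,x),w^2)-2\S(0,w)\big].\label{E:runmax}
\end{align}
\end{theorem}

Identity \eqref{E:min} is the time reversal of the minimum formula in the proof of \cite[Proposition 4.2]{DP26}. Identity \eqref{E:runmax} is \cite[Theorem 1.4.1]{Dau23}.

\subsection{Last passage across the line ensemble}

A \textbf{line path} is a nonincreasing right-continuous function $\pi$ from an interval to $\N$. If the interval is compact, its length $\|\pi\|_\A$ is the sum over $i$ of the increment of $\A_i$ across $\pi^{-1}(i)$. Let $\A[(v,n)\to z]$ be the largest length of a line path $[v,z]\to\{1,\dots,n\}$. By switching paths at a crossing, for $z\le z'$ the difference $\A[(v,n)\to z']-\A[(v,n)\to z]$ is nondecreasing in $v\le z$. Line paths $\pi_1,\dots,\pi_k$ are \textbf{disjoint} if $\pi_i<\pi_{i+1}$ in the interior of their common domain for all $i$.

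For $x\ge0$, a \textbf{parabolic path} from $x$ to $z$ is a line path on $(-\infty,z]$ with $\pi(v)/(2v^2)\to x$ as $v\to-\infty$. Its length is
\begin{equation}\label{E:parlength}
\|\pi\|_\A=\S(x,z)+\lim_{v\to-\infty}\Big(\|\pi|_{[v,z]}\|_\A-\A[(v,\pi(v))\to z]\Big)\le\S(x,z).
\end{equation}

\begin{theorem}\label{T:lpp}
The following statements hold almost surely.
\begin{enumerate}
\item \textup{(\cite[Definition 8.1]{DOV22}, \cite[Definition 2.17 and Theorem 1.3]{DZ21})} For all rational $x>0$ and $z,z'\in\Q$,
$$
\S(x,z')-\S(x,z)=\lim_{n\to\infty}\A[(-\sqrt{n/(2x)},n)\to z']-\A[(-\sqrt{n/(2x)},n)\to z].
$$
\item \textup{(\cite[Theorem 1.3]{DZ21})} If $x_1\ge0$, then $\S(\x,\z)$ is the supremum of $\sum_i\|\pi_i\|_\A$ over disjoint parabolic paths $\pi_i$ from $x_i$ to $z_i$.
\item \textup{(\cite[Proposition 5.9]{DZ21})} If $z_1<\dots<z_k$, then $\S(0^k,\z)$ is the supremum of $\sum_{i=1}^k(\A_i(z_1)+\|\pi_i\|_\A)$ over disjoint line paths $\pi_i:[z_1,z_i]\to\{1,\dots,k\}$.
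\end{enumerate}
\end{theorem}

\section{Shifting the top line}\label{S:shift}

We cut the strip $\R\times[-1,1]$ at time $0$. Set
$$
S(\x,\z)=\L(\x,-1;\z,0),\qquad S'(\y,\z)=\L(\z,0;\y,1),\qquad M(x,y)=\L(x,-1;y,1).
$$
Then $S,S'$ are independent copies of $\S$. Let $A,A'$ be their line ensembles. From now on, $G$ denotes the gap sheet of $S$. Define
$$
F_{x,y}(z)=S(x,z)+S'(y,z),\qquad \Delta_{x,y}(z)=M(x,y)-F_{x,y}(z).
$$
We have $M(x,y)=\max F_{x,y}$, so $\Delta_{x,y}(z)\ge0$ is the cost of crossing the cut at $z$.

Let $\Cz$ be the space of continuous functions on $\R$ that vanish outside $(0,1)$, with the uniform norm. Let $\beta\in\Cz$ be $A_1$ minus its linear interpolation on $[0,1]$. Let $\eta$ consist of $A_1$ outside $(0,1)$, the lines $(A_i)_{i\ge2}$, and the restrictions of $\L$ to the time intervals $(-\infty,-1]$ and $[0,\infty)$. We write $\omega=(\eta,\beta)$, and $\omega+f=(\eta,\beta+f)$ for $f\in\Cz$.

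Let $\W$ be the law on $\Cz$ of a Brownian bridge of variance $2$. By Theorem \ref{T:gibbs} and independence, the conditional law of $\beta$ given $\eta$ is $\W(\,\cdot\mid O_\eta)$. Here $O_\eta$ is the nonempty open set of $\beta$ for which $A_1>A_2$ on $[0,1]$.

For $x\in\Q^*$, call a pair $(w,z)$ \textbf{admissible} if $x(z-w)\ge0$. We think of $w$ as the place where a path from $x$ joins the top line. Define
$$
H_x(w)=\min\{G(u,w):u\text{ lies between }0\text{ and }x\},\qquad U_x(w)=S(x,w)-H_x(w).
$$

\begin{lemma}\label{L:U}
For $x\in\Q^*$, the function $U_x$ is almost surely equal to a measurable function of $\eta$. Moreover, almost surely,
\begin{equation}\label{E:rep}
S(x,z)=\sup\{U_x(w)+A_1(z)-A_1(w):(w,z)\text{ admissible}\}\qquad\text{for all }z,
\end{equation}
and every admissible pair satisfies
\begin{equation}\label{E:Umono}
U_x(z)-U_x(w)\ge A_2(z)-A_2(w).
\end{equation}
\end{lemma}

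\begin{proof}
Suppose $x>0$. By \eqref{E:min} we have $U_x(w)=S((0,x),w^2)-A_1(w)$, so \eqref{E:rep} is a restatement of \eqref{E:runmax}.

Any parabolic path from $0$ to $w$ has length at most $A_1(w)$, and the constant path $1$ attains this length. Hence Theorem \ref{T:lpp}.2 gives
\begin{equation}\label{E:Usup}
U_x(w)=\sup\{\|\pi\|_A:\pi\text{ is parabolic from $x$ to $w$, and }\pi\ge2\text{ on }(-\infty,w)\}.
\end{equation}
Let $w\in\Q$, let $\pi$ be parabolic from $x$ to $w$, and take rationals $0<x_-<x<x_+$. For all sufficiently negative $v$, with $n=\pi(v)$, we have $-\sqrt{n/(2x_-)}<v<-\sqrt{n/(2x_+)}$. By monotonicity in $v$ and Theorem \ref{T:lpp}.1, all limit points of
$$
A[(v,\pi(v))\to w]-A[(v,\pi(v))\to-1]
$$
lie between the two numbers $S(x_\pm,w)-S(x_\pm,-1)$. Letting $x_\pm\to x$, we can rewrite \eqref{E:parlength} as
\begin{equation}\label{E:anchor}
\|\pi\|_A=S(x,-1)+\lim_{v\to-\infty}\Big(\|\pi|_{[v,w]}\|_A-A[(v,\pi(v))\to-1]\Big).
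\end{equation}
Continuing the paths in \eqref{E:Usup} along the second line now proves \eqref{E:Umono} for rational $w\le z$. The general case follows by continuity.

Next, let $\tilde\L$ be a conditionally independent copy of $\L$ given $\eta$. Then $\tilde A$ agrees with $A$, except for the top line on $(0,1)$. By Theorem \ref{T:lpp}.1, the function $S(x,\cdot)-\tilde S(x,\cdot)$ is constant on $(-\infty,-1]$. By ergodicity, $S(x,z)+(x-z)^2$ and $\tilde S(x,z)+(x-z)^2$ have the same long-run average as $z\to-\infty$. So the constant is $0$.

If $\pi\ge2$ on $(-\infty,w)$, then the limit in \eqref{E:anchor} does not involve the top line to the right of $-1$. Therefore $U_x(w)=\tilde U_x(w)$ for rational $w$, and hence for all $w$. Thus the conditional law of $U_x$ given $\eta$ is a point mass.

For $x<0$, apply the same argument after reflecting space. The two reflected ensembles differ only in the top line on $(-1,0)$, so no change is needed.
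\end{proof}

Fix Borel versions of the maps $\eta\mapsto U_x$. For $x\in\Q^*$ and $y\in\Q$, we use \eqref{E:rep} and the formula $M(x,y)=\sup F_{x,y}$ to regard $S(x,\cdot)$, $M(x,y)$ and $\Delta_{x,y}$ as Borel functions of $\omega$. For almost every $\eta$, these are finite for \emph{every} $\beta\in\Cz$, since a change of $\beta$ changes the suprema by a bounded amount. We discard all other $\eta$.

If $X$ is a function of $\omega$ and $f\in\Cz$, write $X^f=X(\omega+f)$. For admissible $(w,z)$, define the costs
\begin{align*}
c_x(w,z)&=S(x,z)-U_x(w)-A_1(z)+A_1(w)\\
&=H_x(w)+\big[S(x,z)-S(x,w)-S(0,z)+S(0,w)\big],\\
\Gamma_{x,y}(w,z)&=c_x(w,z)+\Delta_{x,y}(z).
\end{align*}
The term in square brackets is nonnegative by the quadrangle inequality, so $c_x(w,z)\ge H_x(w)\ge0$. By \eqref{E:rep}, almost surely, for all $f\in\Cz$,
\begin{align}
S^f(x,z)&=S(x,z)+\sup_w\ \big[f(z)-f(w)-c_x(w,z)\big],\label{E:Sf}\\
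M^f(x,y)&=M(x,y)+\sup_{w,z}\ \big[f(z)-f(w)-\Gamma_{x,y}(w,z)\big].\label{E:Mf}
\end{align}
Both suprema are over admissible pairs. Taking $f=0$ shows that $c_x(\cdot,z)$ and $\Gamma_{x,y}$ have infimum $0$. We will repeatedly use the following elementary fact about functions $\psi,\gamma$ and a constant $e\ge0$:
\begin{equation}\label{E:elem}
\inf\gamma=0\ \text{ and }\ |\psi|\le\gamma+e\qquad\Longrightarrow\qquad|\sup(\psi-\gamma)|\le e.
\end{equation}

\section{Steep geodesics}\label{S:steep}

In this section we show that geodesics with large $|x|$ depend on only a small part of the top line.

\subsection{Two estimates}

We first show that near-optimal crossings of the cut are rare, uniformly in the endpoints. The proof traps increments between those of two extreme profiles, as in \cite{CP15}.

\begin{prop}\label{P:cross}
For every $\ep>0$ there is a constant $C$ such that for all $\theta\ge1$ and all closed intervals $J$ of length $r\in(0,1]$,
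$$
\P\Big(\inf\{\Delta_{x,y}(z):|x|\le\theta,\ y\in\R,\ z\in J\}<\sqrt r\Big)\le C\theta r^{1-\ep}.
$$
\end{prop}

\begin{proof}
Write $J=[a,a+r]$ and $F^\nu_{x,y}(z)=F_{x,y}(z)+\nu z$. Let $B_\nu$ be the event that
$$
F^\nu_{x,y}(z)\ge\sup F^\nu_{x,y}-\sqrt r\qquad\text{for some }x,y\in[0,1]\text{ and }z\in[0,r].
$$
Let $i,j\in\Z$ and $\nu=2(i+j)-4a$. By Lemma \ref{L:basic}.2, the process $F_{i+x,j+y}(a+z)$ has the law of $F^\nu_{x,y}(z)$ plus a deterministic function of $(x,y)$. At most $4\theta$ values of $i$ are needed to cover $[-\theta,\theta]$. So it suffices to prove that
$$
\sum_{\nu\in2\Z-4a}\P(B_\nu)\le Cr^{1-\ep}.
$$
On $B_\nu$, the quadrangle inequality gives a point $z\in[0,r]$ with
\begin{equation}\label{E:onesided}
F^\nu_{0,0}(z')\le F^\nu_{0,0}(z)+\sqrt r\quad\text{for }z'\ge z,\qquad
F^\nu_{1,1}(z')\le F^\nu_{1,1}(z)+\sqrt r\quad\text{for }z'\le z.
\end{equation}
Assume $\ep<1$, and set $\de=\ep/7$, $\alpha=1/2-\de$ and $\rho=r^{-\de}$. Let $R-1$ be the larger of the $\alpha$-H\"older constants of $F_{0,0}$ and $F_{1,1}$ on $[-2,2]$. Taking $z'=z\pm1$ in \eqref{E:onesided} shows that $|\nu|\le R$ on $B_\nu$. By Lemma \ref{L:basic}.4,
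\begin{equation}\label{E:Rbig}
\sum_\nu\P(B_\nu,\ R>\rho)\le\E[(R+1)\mathbf 1(R>\rho)]\le r\,\E[(R+1)R^{1/\de}]\le Cr.
\end{equation}

On $B_\nu\cap\{R\le\rho\}$, both $F^\nu_{0,0}$ and $F^\nu_{1,1}$ vary by at most $2\rho h^\alpha$ on subintervals of $[-2,2]$ of length $h\le1$. With $b=3\rho r^\alpha$, \eqref{E:onesided} then implies both of the events
\begin{align*}
E_+&=\Big\{\max_{[0,1]}F^\nu_{0,0}\le F^\nu_{0,0}(0)+b,\ \ |F^\nu_{0,0}(1)-F^\nu_{0,0}(0)|\le2\rho\Big\},\\
E_-&=\Big\{\max_{[-1,0]}F^\nu_{1,1}\le F^\nu_{1,1}(0)+b,\ \ |F^\nu_{1,1}(-1)-F^\nu_{1,1}(0)|\le2\rho\Big\}.
\end{align*}
Condition on all of $A$ and $A'$ except for their top lines on $(0,1)$. By Theorem \ref{T:lpp}.1 with $x=1$, this determines whether $E_-$ holds. Since $F_{0,0}=A_1+A_1'$, Theorem \ref{T:gibbs} shows that $F^\nu_{0,0}|_{[0,1]}$ conditionally dominates a Brownian bridge of variance $4$ with the same endpoints. Such a bridge from $0$ to $v\le b$ stays below $b$ with probability $1-e^{-b(b-v)/2}$. So the conditional probability of $E_+$ is at most
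$$
b(b+2\rho)/2\le8\rho^2r^\alpha.
$$
The same bound holds for $\P(E_-)$, because $S(1,\cdot)$ and $S'(1,\cdot)$ are independent copies of $\A_1(\cdot-1)$. At most $\rho+1$ values of $\nu$ satisfy $|\nu|\le\rho$, and so
$$
\sum_\nu\P(B_\nu,\ R\le\rho)\le64(\rho+1)\rho^4r^{2\alpha}\le128\,r^{1-7\de}.
$$
Together with \eqref{E:Rbig}, this completes the proof.
\end{proof}

For $n\ge1$, define
$$
\theta_n=2^n,\qquad \ell_n=\theta_n^{-15/8},\qquad r_n=\theta_n^{-5/4},\qquad D_n=\{x\in\Q:\theta_n\le|x|\le2\theta_n\}.
$$
The second estimate says that a path from $x\in D_n$ cannot use the top line cheaply for a distance longer than $\ell_n$. Let $\Omega_m$ be the event that for all $n\ge m$ and $x\in D_n$,
\begin{equation}\label{E:long}
c_x(w,z)\ge\theta_n\min(|z-w|,1)
\end{equation}
whenever $(w,z)$ is admissible, $|z-w|\ge\ell_n$, and at least one of $w,z$ lies in $[0,1]$.

\begin{lemma}\label{L:long}
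Almost surely, $\Omega_m$ holds for all large enough $m$.
\end{lemma}

\begin{proof}
We treat $x>0$, as the other case is symmetric. Let $R(u)$ be the $\frac{12}{25}$-H\"older constant of $z\mapsto S(u,z)+(u-z)^2$ on $[-1,2]$. Its law does not depend on $u$, and it has finite mean. By Borel--Cantelli, $R(0)+R(\theta_n)\le\theta_n^{1/40}$ for all large $n$.

For such $n$, take $x,w,z$ as in \eqref{E:long}. Choose an interval $[p,q]\subset[w,z]\cap[-1,2]$ of length $h=\min(z-w,1)$. Since $h\ge\ell_n$, we have $h^{12/25}\le\theta_n^{39/40}h$. By the quadrangle inequality,
\[
c_x(w,z)\ge S(\theta_n,q)-S(\theta_n,p)-S(0,q)+S(0,p)\ge2\theta_nh-\theta_n^{1/40}h^{12/25}\ge\theta_nh.\qedhere
\]
\end{proof}

\subsection{The unused set}

An \textbf{$n$-cell} is an interval $[ir_n,(i+1)r_n]$, $i\in\Z$, that meets $[-1,2]$. For an $n$-cell $J$, let
$$
d_n(J)=\inf\{\Delta_{x,y}(z):x\in D_n,\ y\in\Q,\ z\in J\}.
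$$
This is a Borel function of $\omega$. Proposition \ref{P:cross} with $\ep=1/20$ gives
\begin{equation}\label{E:cell}
\P(d_n(J)<\sqrt{r_n})\le C\theta_n^{-3/16},\qquad \sum_J\P(d_n(J)<\sqrt{r_n})\le C\theta_n^{17/16}.
\end{equation}
We will mark the cells where $d_n$ is below a threshold. The threshold must be chosen so that the marks survive a shift. Let $\sigma_n=\theta_n^{-7/4}$, which is less than $\sqrt{r_n}/2$. Then
$$
\int_{\sqrt{r_n}/4}^{\sqrt{r_n}/2}\sum_J\P(|d_n(J)-\lambda|\le\sigma_n)\,d\lambda\le2\sigma_n\sum_J\P(d_n(J)<\sqrt{r_n}).
$$
So we can fix a deterministic $\lambda_n\in[\sqrt{r_n}/4,\sqrt{r_n}/2]$ with
\begin{equation}\label{E:threshold}
\sum_J\P(|d_n(J)-\lambda_n|\le\sigma_n)\le C\sigma_nr_n^{-1/2}\theta_n^{17/16}=C\theta_n^{-1/16}.
\end{equation}
Let $\J_n$ be the set of $n$-cells with $d_n(J)\le\lambda_n$. Let $N_n$ be the closed $\ell_n$-neighbourhood of their union, and define the \textbf{unused set}
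$$
K_m=\R\setminus\bigcup_{n\ge m}N_n.
$$
Any point is within $\ell_n$ of at most four $n$-cells. Hence by \eqref{E:cell},
\begin{equation}\label{E:unused}
\P(z\notin K_m)\le C\theta_m^{-3/16}\qquad\text{for all }z\in\R.
\end{equation}

\begin{lemma}\label{L:stable}
Almost surely, for every $L>0$ there exists $q\in\N$ such that $\J_n^f=\J_n$ for all $n>q$ and all $L$-Lipschitz $f\in\Cz$.
\end{lemma}

\begin{proof}
Any such $f$ satisfies $|f(z)-f(w)|\le L\min(|z-w|,1)$, and $f(z)=f(w)$ unless $w$ or $z$ lies in $[0,1]$. Take $n$ large enough that $\Omega_n$ holds and $\theta_n\ge L$. Then for $x\in D_n$, every admissible pair satisfies
$$
|f(z)-f(w)|\le c_x(w,z)+L\ell_n.
$$
By \eqref{E:Sf} and \eqref{E:elem}, $|S^f(x,z)-S(x,z)|\le L\ell_n$ for all $z\in\R$. Hence $|d_n^f(J)-d_n(J)|\le2L\ell_n$ for all $n$-cells, and this is less than $\sigma_n$ for large $n$. On the other hand, by \eqref{E:threshold} and Borel--Cantelli, for large $n$ every $n$-cell has $|d_n(J)-\lambda_n|>\sigma_n$.
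\end{proof}

Call $f\in\Cz$ \textbf{$m$-flat} if it is constant on every interval contained in one of the sets $N_n$, $n\ge m$.

\begin{lemma}\label{L:flat}
Let $m\ge8$. On $\Omega_m$, the following holds for all $m$-flat $f$ and all $x,y\in\Q$ with $|x|\ge\theta_m$.
\begin{enumerate}
\item $M^f(x,y)\ge M(x,y)$.
\item If $f$ is $\theta_m$-Lipschitz, then $|f(z)-f(w)|\le\Gamma_{x,y}(w,z)$ for every admissible pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n\ge m$ with $x\in D_n$, and consider an admissible pair with $f(w)\ne f(z)$. One of $w,z$ lies in $[0,1]$. If $|z-w|\ge\ell_n$, then \eqref{E:long} applies. Otherwise $z$ lies in an $n$-cell, and this cell is not in $\J_n$ because $f$ is $m$-flat. Since $n\ge8$, we get
$$
\Delta_{x,y}(z)>\lambda_n\ge\theta_n^{-5/8}/4\ge\theta_n^{-7/8}=\theta_n\ell_n.
$$
In both cases,
$$
\Gamma_{x,y}(w,z)\ge\theta_n\max\big(\ell_n,\min(|z-w|,1)\big).
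$$
This proves part 2. It also shows that $f(w)=f(z)$ whenever $\Gamma_{x,y}(w,z)<\theta_n\ell_n$, which gives part 1 by \eqref{E:Mf}.
\end{proof}

\subsection{Plateaus}

Let $I\subset[0,1]$ be a closed interval of positive length, with left third $I^-$ and right third $I^+$. Say that a Borel set $K$ is \textbf{thick} for $I$ if it contains at least half the measure of each of $I^-$ and $I^+$. In that case define the \textbf{plateau}
$$
\phi_{I,K}(z)=\frac{|K\cap I^-\cap(-\infty,z]|}{|K\cap I^-|}-\frac{|K\cap I^+\cap(-\infty,z]|}{|K\cap I^+|},
$$
and otherwise set $\phi_{I,K}=0$. For thick $K$, the plateau vanishes outside $I$, rises to $1$ on $I^-$, equals $1$ on the middle third, and falls on $I^+$. It is $(6/|I|)$-Lipschitz.

We write $\phi_{I,m}=\phi_{I,K_m}$. This function is $m$-flat. By \eqref{E:unused} and Markov's inequality,
\begin{equation}\label{E:thick}
\P(K_m\text{ is not thick for }I)\le C\theta_m^{-3/16},
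\end{equation}
where $C$ does not depend on $I$. As $K_m$ increases with $m$, almost surely it is thick for $I$ for all large $m$.

\section{Absolute continuity of the shifts}\label{S:ac}

We now show that almost sure properties of $\omega$ survive the addition of plateaus.

\begin{prop}\label{P:ac}
Fix $m\in\N$, closed intervals $I_1,\dots,I_k\subset[0,1]$, and $\tau_1,\dots,\tau_k\ge0$. Let $f=\sum_i\tau_i\phi_{I_i,m}$, and let $E$ be the event that $K_m$ is thick for every $I_i$. If $\mathcal N$ is a Borel set with $\P(\omega\in\mathcal N)=0$, then
$$
\P(E\cap\{\omega+f\in\mathcal N\})=0.
$$
\end{prop}

\begin{proof}
Let $L=\sum_i6\tau_i/|I_i|$. For $p\ge m$, define $f_p$ in the same way as $f$, with $\R\setminus\bigcup_{n=m}^pN_n$ in place of $K_m$. Then $f_p$ is $L$-Lipschitz. It is a function of $\J_1,\dots,\J_p$, so it takes finitely many values. On $E$, we have $f_p\to f$ uniformly. Let $\mathcal H$ be the countable set of all values of $\pm f_p$, $p\ge m$.

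By Lemma \ref{L:stable}, up to a null set, $E$ is a countable union of Borel sets $E'$ of configurations with the following property. For some deterministic $q$, the sets $\J_1,\dots,\J_q$ are constant on $E'$, and
$$
\J_n(\omega+h)=\J_n(\omega)\qquad\text{for all }\omega\in E',\ n>q,\ h\in\mathcal H.
$$
It suffices to treat one such $E'$. Fix $\eta$, let $E'_\eta=\{\beta:(\eta,\beta)\in E'\}$, and define
$$
\Theta_\pm(\beta)=\beta\pm f_p(\eta,\beta).
$$
Both maps are injective on $E'_\eta$. Indeed, two points with the same image have the same $\J_n$ for $n>q$, and also for $n\le q$. So they have the same $f_p$, and hence they are equal.

On the set where $f_p=h$, define $\xi(\beta)$ to be the Wiener integral $\frac12\int_0^1h'\,d\beta$. Let $B\subset E'_\eta$ be Borel. Split $B$ according to the value of $f_p$ and apply the Cameron--Martin formula to each piece. The images of the pieces are disjoint by injectivity, so
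$$
\W(\Theta_\pm B)=\int_B\exp\Big(\mp\xi-\tfrac14\|f_p'\|_2^2\Big)\,d\W\ge e^{-L^2/4}\int_Be^{\mp\xi}\,d\W.
$$
By Cauchy--Schwarz,
$$
\W(B)^2\le\int_Be^{-\xi}\,d\W\int_Be^{\xi}\,d\W\le e^{L^2/2}\,\W(\Theta_+B)\,\W(\Theta_-B)\le e^{L^2/2}\,\W(\Theta_+B).
$$
Taking $B=E'_\eta\cap\Theta_+^{-1}(V)$ for a Borel set $V\subset\Cz$ gives
\begin{equation}\label{E:MW}
\W\big(\beta\in E'_\eta:\beta+f_p\in V\big)\le e^{L^2/4}\,\W(V)^{1/2}.
\end{equation}
This bound is uniform in $p$. By Fatou's lemma, \eqref{E:MW} holds with $f$ in place of $f_p$ when $V$ is open. By outer regularity of $\W$, it then holds with $f$ for all Borel $V$.

Finally, take $V=\{\beta\in O_\eta:(\eta,\beta)\in\mathcal N\}$. This set is $\W$-null for almost every $\eta$. Since $f\ge0$, if $\beta\in O_\eta$ then $\beta+f\in O_\eta$. So the event $E'\cap\{\omega+f\in\mathcal N\}$ has conditional probability $0$ given $\eta$.
\end{proof}

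\section{Distances at intermediate times}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:main}]
\textbf{Step 1: Reduction.} By time reversal we may assume that $t\notin T$. By translating and rescaling, we may further assume that $t=0$, $y=1/2$, $s<-1$, and $T\cap(-1,1)=\emptyset$. Rename the starting point $x_0$. The distance in question is almost surely equal to
$$
X=\sup_{u\in\Q^*}\ \big[\L(x_0,s;u,-1)+S(u,1/2)\big],
$$
which is a function of $\omega$. Let $Y=(\eta,M|_{\Q^*\times\Q})$. By continuity and metric composition, $\F_T\subset\sigma(Y)$ up to null sets. A mixture of absolutely continuous laws is absolutely continuous, so it suffices to show that $X$ has a conditional density given $Y$.

\textbf{Step 2: A shift that changes $X$ but not $Y$.} Fix $\de>0$. Choose $m\ge8$ so large that each of the following is less than $\de$:
\begin{itemize}
\item the probability that $\Omega_m$ fails;
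\item the right-hand side of \eqref{E:thick};
\item the probability that restricting to $|u|\le\theta_m$ changes the supremum defining $X$.
\end{itemize}
By Lemma \ref{L:basic}.2, $G(\cdot,1/2)$ has the law of a translate of $\A_1-\A_2$, so it is positive everywhere. By the continuity of $G$ and Proposition \ref{P:cross}, there are a deterministic interval $I\subset[0,1]$ centred at $1/2$ and a constant $\kappa>0$ such that, with probability at least $1-\de$,
\begin{equation}\label{E:low}
G(x,z)\ge\kappa\quad\text{and}\quad\Delta_{x,y}(z)\ge\kappa\qquad\text{for all }|x|\le\theta_m,\ y\in\R,\ z\in I.
\end{equation}
Let $E$ be the event that $\Omega_m$ and \eqref{E:low} hold, $K_m$ is thick for $I$, and the supremum defining $X$ can be restricted to $|u|\le\theta_m$. Then $\P(E)\ge1-4\de$.

Set $\tau_0=\min(\kappa,|I|/6)$, and let $f=\tau\phi_{I,m}$ for some $\tau\in[0,\tau_0]$. We claim that on $E$,
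\begin{equation}\label{E:claim}
Y^f=Y,\qquad X^f=X+\tau.
\end{equation}
For the first equality, by \eqref{E:Mf} and \eqref{E:elem} it is enough to show that $|f(z)-f(w)|\le\Gamma_{x,y}(w,z)$ for all admissible pairs. For $|x|\ge\theta_m$ this is Lemma \ref{L:flat}.2, since $f$ is $1$-Lipschitz. For $|x|<\theta_m$, we may assume that $w$ or $z$ lies in $I$. Then \eqref{E:low} gives
$$
\Gamma_{x,y}(w,z)\ge H_x(w)+\Delta_{x,y}(z)\ge\kappa\ge|f(z)-f(w)|.
$$
For the second equality, \eqref{E:Sf} reads
$$
S^f(u,1/2)=S(u,1/2)+\tau+\sup_w\ [-f(w)-c_u(w,1/2)].
$$
The last supremum is at most $0$ for all $u$. For $|u|\le\theta_m$ it equals $0$ by \eqref{E:elem}, since $0\le f(w)\le H_u(w)\le c_u(w,1/2)$. This proves \eqref{E:claim}.

\textbf{Step 3: There is no singular part.} Let $\mu$ be the law of $(Y,X)$, and let $\mu_0$ be the product of the law of $Y$ with Lebesgue measure. By the Lebesgue decomposition, there is a Borel set $\Sigma$ with $\mu_0(\Sigma)=0$ such that $\mu\ll\mu_0$ outside $\Sigma$. After removing a null set of values of $Y$, we may assume that every section of $\Sigma$ in the second coordinate is Lebesgue null.

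Fix $\tau\in[0,\tau_0]$, and let $\Sigma+\tau$ be the translate of $\Sigma$ in the second coordinate. The set $(\Sigma+\tau)\setminus\Sigma$ is $\mu_0$-null and disjoint from $\Sigma$, so it is $\mu$-null. By Proposition \ref{P:ac} and \eqref{E:claim}, almost surely on $E$ the point $(Y,X+\tau)$ avoids this set. Therefore
$$
\P\big(E\cap\{(Y,X)\in\Sigma\}\big)\le\P\big((Y,X+\tau)\in\Sigma\big).
$$
By Fubini's theorem, the right-hand side has integral $0$ over $\tau\in[0,\tau_0]$. Hence the left-hand side is $0$, and $\mu(\Sigma)\le4\de$. Since $\de$ was arbitrary, $\mu\ll\mu_0$.
\end{proof}

\section{Proofs of applications}\label{S:app}

\begin{proof}[Proof of Corollary \ref{C:app}]\quad

1. Take two conditionally independent copies of $\L$ given $\F_T$, where $T=\R\setminus(0,1)$. Independent samples from an absolutely continuous law are almost surely different, so Theorem \ref{T:main} gives the claim.

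2. By \cite{DV24}, $\L(0,0;0,1/2)$ is almost surely a measurable function of $\A$. An atom in the conditional law of $\A$ would give an atom in the conditional law of this distance, contradicting Theorem \ref{T:main}.

3. The Busemann process at pairs of times in $T$ is $\F_{T'}$-measurable, where $T'=T\cup[t+1,\infty)$. Now apply Theorem \ref{T:main} to $T'$.
\end{proof}

\section{The lower Airy lines}\label{S:lines}

To prove Theorem \ref{T:lines}, we add $k-1$ tall plateaus and one shorter plateau to the top line. The tall plateaus make the short one useless to single paths, while $k$ disjoint paths collect the heights of all of them. Let $M_j=\L(0^j,-1;0^j,1)$.

\begin{lemma}\label{L:collect}
Let $I_1,\dots,I_k\subset[0,1]$ be disjoint closed intervals. There are versions of $M_1,\dots,M_k$ as Borel functions of $\omega$, and a finite random variable $R$, such that the following holds almost surely. If $K_m$ is thick for every $I_i$ and $g=\sum_i\tau_i\phi_{I_i,m}$ with $\tau_1\ge\dots\ge\tau_k\ge0$, then
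$$
-R\le M_j^g-M_j-(\tau_1+\dots+\tau_j)\le0\qquad\text{for all }j\le k.
$$
\end{lemma}

\begin{proof}
Consider disjoint line paths ending at $z_1<\dots<z_j$, as in Theorem \ref{T:lpp}.3. For $i\ge2$, path $i$ uses the top line on an interval $[w_i,z_i]$ with $w_i\ge z_{i-1}$. Combining that theorem with metric composition, we get
$$
M_j=\sup_{\w,\z}\Big[\Psi_j(\w,\z)+\sum_{i=1}^jA_1(z_i)-\sum_{i=2}^jA_1(w_i)\Big].
$$
The supremum is over $z_1\le w_2\le z_2\le\dots\le w_j\le z_j$ with distinct $z_i$, and $\Psi_j$ depends only on $\eta$. We use this formula as our version of $M_j$. Note that $\Psi_j$ is finite when all the inequalities are strict, since path $i$ can start on line $i$ and move up one line at each of $w_2,\dots,w_i$.

For the lower bound, let the $z_i$ be the centres of $I_1,\dots,I_j$ in increasing order. Choose the $w_i$ between them and outside $I_1\cup\dots\cup I_k$. Then $\sum g(z_i)-\sum g(w_i)=\tau_1+\dots+\tau_j$. These points do not depend on $m$ or on the $\tau_i$, so this gives a suitable $R$.

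For the upper bound, let $v>0$. The set $\{g>v\}$ is a union of $\#\{i:\tau_i>v\}$ disjoint intervals. By interlacing, each of these contains at most one more of the $z_i$ than of the $w_i$. Hence
\[
\sum_{i=1}^jg(z_i)-\sum_{i=2}^jg(w_i)\le\int_0^\infty\min\big(j,\#\{i:\tau_i>v\}\big)\,dv=\tau_1+\dots+\tau_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lines}]
By Lemma \ref{L:basic}.2, it suffices to show that $M_k-M_{k-1}$ is not almost surely a function of $M|_{\Q^*\times\Q}$. The statement about the gap sheet then follows from the case $k=2$ by translation.

\textbf{Step 1: Choosing the plateaus.} Let $I_k=[1/8,3/8]$, and fix disjoint closed intervals $I_1,\dots,I_{k-1}\subset(1/2,1)$. Define
$$
\kappa=\min_{w\in I_k}G(0,w)-\max\big(G(0,0),G(0,1/2)\big).
$$
Given $\eta$, the condition $\kappa>0$ defines a nonempty open subset of $O_\eta$. So $\P(\kappa>0)>0$.

Choose an integer $\tau>2R$, with $R$ as in Lemma \ref{L:collect}. Then choose $m\ge8$ such that $\Omega_m$ holds, $K_m$ is thick for every $I_i$, and $\theta_m\ge24\tau$. For an integer $\tau'\ge\tau$, set
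$$
f=\tau\phi_{I_k,m},\qquad g=\tau'\sum_{i<k}\phi_{I_i,m}.
$$
Both functions are $m$-flat, and $f$ is $\theta_m$-Lipschitz. We claim that for large enough $\tau'$,
\begin{equation}\label{E:shield}
M^g(x,y)\ge F_{x,y}(z)+\tau\qquad\text{for all }x\in\Q^*\cap[-\theta_m,\theta_m],\ y\in\Q,\ z\in[0,1/2].
\end{equation}
Indeed, every admissible pair $(w',z')$ gives the bound
$$
M^g(x,y)\ge g(z')-g(w')+U_x(w')+A_1(z')-A_1(w')+S'(y,z'),
$$
and $U_x(w')$ is locally bounded in $(x,w')$. First take $w'=z'=\pm1$. By Lemma \ref{L:basic}.5, $S'(y,\pm1)-S'(y,z)\to\infty$ as $y\to\pm\infty$, uniformly in $z\in[0,1/2]$. So \eqref{E:shield} holds for $|y|\ge y_0$, where $y_0$ does not depend on $\tau'$. For $|y|\le y_0$, let $z'$ be the centre of $I_1$, and let $w'=0$ if $x>0$ and $w'=1$ if $x<0$. Then $g(z')-g(w')=\tau'$ and all the other terms are bounded, which proves the claim.

There are only countably many triples $(\tau,m,\tau')$. So we can fix a deterministic triple, and an event $E$ of positive probability, on which $\kappa>0$ and all the above properties hold.

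\textbf{Step 2: On $E$, we have $M^{g+f}=M^g$.} Fix $x\in\Q^*$ and $y\in\Q$. For admissible pairs, let
$$
V(w,z)=g(z)-g(w)-\Gamma_{x,y}(w,z),\qquad V^*=\sup V=M^g(x,y)-M(x,y).
$$
We show that each admissible pair satisfies at least one of the following:
\begin{itemize}
\item[(i)] $|f(z)-f(w)|\le V^*-V(w,z)$;
\item[(ii)] $f(z)=0$ and $V(w,z)\le V^*-\kappa$.
\end{itemize}
This is enough. In either case $V(w,z)+f(z)-f(w)\le V^*$. Along a sequence of pairs with $V\to V^*$, eventually (i) holds, and so $f(z)-f(w)\to0$. The claim then follows from \eqref{E:Mf}.

\textbf{Case I:} $z\in(0,1/2)$. Then $g(z)=0$, so $V(w,z)\le-\Gamma_{x,y}(w,z)$. If $|x|\ge\theta_m$, then $V^*\ge0$ by Lemma \ref{L:flat}.1, and (i) follows from Lemma \ref{L:flat}.2. If $|x|<\theta_m$, then (i) follows from \eqref{E:shield}, since
$$
V^*-V(w,z)\ge V^*+\Delta_{x,y}(z)=M^g(x,y)-F_{x,y}(z)\ge\tau.
$$

\textbf{Case II:} $z\notin(0,1/2)$. Then $f(z)=0$, and (i) is trivial unless $w\in I_k$. So suppose $w\in I_k$. Let $w'=1/2$ if $x>0$, and $w'=0$ if $x<0$. Both $(w,w')$ and $(w',z)$ are admissible, and $g(w)=g(w')=0$. By \eqref{E:Umono},
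$$
V(w',z)-V(w,z)=U_x(w')-U_x(w)-A_1(w')+A_1(w)\ge G(0,w)-G(0,w')\ge\kappa.
$$
So (ii) holds.

\textbf{Step 3: Conclusion.} Applying Lemma \ref{L:collect} to $g+f$ and to $g$, on $E$ we get
$$
(M_k-M_{k-1})^{g+f}-(M_k-M_{k-1})^g\ge\tau-2R>0.
$$
Suppose that $M_k-M_{k-1}=\Phi(M|_{\Q^*\times\Q})$ almost surely, for a Borel function $\Phi$. By Proposition \ref{P:ac}, almost surely on $E$ this identity holds at both $\omega+g$ and $\omega+g+f$. By Step 2, its right-hand side is the same at these two configurations. Its left-hand side is not, which is a contradiction.
\end{proof}

\end{document}
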